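\documentclass[onecolumn,journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{condition}{Condition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Vm}{V_{\min}}
\newcommand{\VM}{V_{\max}}
\newcommand{\tc}{\widetilde{c}}

\begin{document}

\title{Channel Coding for General Memoryless Channels with Multifaceted Cost Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multifaceted cost constraint bounds the expectations of finitely many functions of the normalized codeword cost. Mahmood and Wagner found the limiting error probability at second-order rates under such constraints for the Gaussian channel, assuming growth and semicontinuity of the functions. We determine it for every memoryless channel, on general alphabets, whose cost is active and whose squared information density is uniformly integrable. An optimal input need not exist or be unique, and the capacity-cost function need not be differentiable. The constraint functions may be arbitrary when the cost takes all values in an interval; otherwise a mild regularity condition is used. Uniform integrability cannot be relaxed to a bounded second moment. In the same generality we obtain the moderate deviations constant. For the Gaussian channel, a $\frac12\log n$ correction makes the formula accurate to $O(n^{-1/2})$, uniformly over all constraints.
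\end{abstract}

\begin{IEEEkeywords}
Channel coding, cost constraint, general alphabets, second-order coding rate, moderate deviations.
\end{IEEEkeywords}

\section{Introduction}

On the additive white Gaussian noise (AWGN) channel with maximal power $\Gamma$, the least error probability at blocklength $n$ and rate $C(\Gamma)+r/\sqrt n$ tends to $\Phi(r/\sqrt{V(\Gamma)})$, where $C$ is the capacity-cost function, $V$ the dispersion and $\Phi$ the standard normal distribution function \cite{hayashi,ppv}. Allowing the codeword cost to fluctuate changes this limit. For a cost function $c$, put
\[
\tc(\mathbf x):=\frac1{\sqrt n}\sum_{t=1}^n\big(c(x_t)-\Gamma\big).
\]
The multifaceted model of Mahmood and Wagner \cite{mw} requires the law of $\tc(\mathbf X)$ to belong to
\begin{equation}
\U:=\big\{P_U:\ \E[U]\le 0,\ \E[f_i(U)]\le\Gamma_i\text{ for }i=1,\dots,k\big\}. \label{U}
\end{equation}
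For the AWGN channel they prove \cite[Thm.~1]{mw} that the least average error probability tends to
\begin{equation}
\inf_{P_U\in\U,\ |\operatorname{supp}P_U|\le k+2}\E\bigg[\Phi\bigg(\frac{r-C'(\Gamma)U}{\sqrt{V(\Gamma)}}\bigg)\bigg]. \label{old}
\end{equation}
They assume that the $f_i$ are nonnegative and lower semicontinuous, and that one of them eventually increases to infinity. Among the problems they leave open are the extensions to discrete memoryless channels (DMCs), to moderate deviations and to error exponents.

More is known for particular constraints. The mean and variance constraint was treated for DMCs in \cite{mv} and for the AWGN channel in \cite{mvg}. Mahmood, Wagner and Wilde \cite{mww} recently extended it to finite classical--quantum channels, with an $O(\log n)$ remainder in the log code size. They assume a unique optimal input, a differentiable capacity-cost function and positive dispersion.

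Beyond finite alphabets, the existing general theorems are restrictive even for a maximal cost constraint. Kostina and Verd\'u \cite{kv} cover abstract alphabets when, among other assumptions, the information density has the same law for all codewords of cost $\Gamma$. The results of \cite{tt,bhlss} allow arbitrary input sets, but have finite-dimensional outputs and no cost.

This paper proves the following.
\begin{itemize}
\item A version of \eqref{old} holds for all memoryless channels with an active cost that satisfy a Lindeberg-type condition (Theorem~\ref{main}). The condition holds for every DMC and for the Gaussian, Poisson and noncoherent Rayleigh channels. For the AWGN channel, all the assumptions on the $f_i$ are removed.
\item Under the same hypotheses we find the moderate deviations constant, and identify the constraints for which it is valid throughout that regime (Theorem~\ref{md}).
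\item For the AWGN channel we obtain the third-order term with an $O(n^{-1/2})$ error that does not depend on the constraints (Theorem~\ref{awgn}).
\end{itemize}

The main difficulty is the converse, where the method of types is unavailable. The log-likelihood ratio against the optimal output law has a suitably bounded mean for every codeword, but uncontrolled tails. The ratio against the code's own average output law has controlled tails, but its mean is bounded only on average. We show that the pointwise maximum of the two output densities, one of them scaled down, has both good properties.

Section~\ref{sec:main} states and discusses the results, and Section~\ref{sec:prelim} collects tools. Sections~\ref{sec:conv} and~\ref{sec:ach} prove the two halves of Theorems~\ref{main} and~\ref{md}. Section~\ref{sec:end} lists what remains open. The appendices contain the remaining proofs.

\section{Formulation and Result Statement}\label{sec:main}

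The alphabets $\mathcal X$ and $\mathcal Y$ are standard Borel spaces. The channel has a jointly measurable density $W(y|x)$ with respect to a $\sigma$-finite measure on $\mathcal Y$, and is used memorylessly without feedback. We identify output laws with their densities and write $W_x=W(\cdot|x)$. The cost $c:\mathcal X\to[0,\infty)$ is measurable, and logarithms are natural. For an input law $P$ with output law $PW$, and $(X,Y)\sim P\circ W$, let
\[
\imath_P(x,y):=\log\frac{W(y|x)}{PW(y)},\qquad I(P):=\E[\imath_P],\qquad V(P):=\E[\Var(\imath_P|X)],\qquad c(P):=\E[c(X)].
\]
Let $C(s):=\sup\{I(P):c(P)\le s\}$, and abbreviate $C(\Gamma)$ to $C$.

In \eqref{U} we allow any $k\ge0$, any real $\Gamma_i$ and any Borel functions $f_i:\mathbb R\to\mathbb R$. Membership in $\U$ includes integrability of $U$ and of each $f_i(U)$. We assume that $\U$ is nonempty.

\begin{definition}
A deterministic $(n,R)$ code has $M=\lceil e^{nR}\rceil$ equiprobable messages, with codewords in $\mathcal X^n$ and disjoint decoding sets. A randomized code is a random choice of a deterministic code, independent of the message and the channel. It is \emph{admissible} if the law of $\tc(\mathbf X)$, taken over the message and this choice, lies in $\U$. The infimum of the average error probability over admissible codes is $\epsilon^*(n,R)$, taken to be $1$ if there are none.
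\end{definition}

The converses allow both terminals to know the random choice. The codes we construct randomize only at the encoder.

\begin{condition}\label{c1}
The cost is active, that is, $\inf c<\Gamma$ and $C(\Gamma)<\sup_sC(s)$. For some $s>\Gamma$, the family $\{\imath_P(X,Y)^2:c(P)\le s\}$ is uniformly integrable.
\end{condition}

\begin{condition}\label{c2}
At least one of the following holds.
\begin{itemize}
\item[(a)] The range of $c$ contains an interval of positive length.
\item[(b)] Each $f_i$ that is not nondecreasing is upper semicontinuous, and some law in $\U$ satisfies the constraints of all such $f_i$ strictly.
\end{itemize}
\end{condition}

Under Condition~\ref{c1}, $C(\cdot)$ is finite and concave on $(\inf c,\infty)$ and strictly increasing near $\Gamma$. Its right and left derivatives at $\Gamma$ satisfy $0<\lambda_+\le\lambda_-<\infty$. Its directional derivative is
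\[
h(u):=\min\{\lambda_+u,\lambda_-u\}.
\]
Call a sequence $(P_j)$ \emph{optimizing} if $\limsup c(P_j)\le\Gamma$ and $I(P_j)\to C$. Let $\Vm$ and $\VM$ be the smallest and largest limits of $V(P_j)$ along optimizing sequences. They are finite, and a diagonal argument shows that they are attained. Define
\begin{equation}
\Psi(z):=\min_{v\in\{\Vm,\VM\}}\Phi\big(z/\sqrt v\big),\qquad
g(r):=\inf_{P_U\in\U}\E\big[\Psi(r-h(U))\big]. \label{g}
\end{equation}
Here $\Phi(z/0)$ means $0$, $\frac12$ or $1$ according as $z<0$, $z=0$ or $z>0$. Both $\Psi$ and $g$ are nondecreasing.

\begin{theorem}\label{main}
Assume Conditions~\ref{c1} and~\ref{c2}. For every $r\in\mathbb R$,
\[
g(r-)\le\liminf_{n\to\infty}\epsilon^*\Big(n,C+\frac r{\sqrt n}\Big)\le\limsup_{n\to\infty}\epsilon^*\Big(n,C+\frac r{\sqrt n}\Big)\le g(r+).
\]
If $\Vm>0$, then $g$ is continuous and
\[
\lim_{n\to\infty}\epsilon^*\Big(n,C+\frac r{\sqrt n}\Big)=g(r)\qquad\text{for every }r.
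\]
The infimum in \eqref{g} may be restricted to laws with at most $k+2$ atoms.
\end{theorem}

\begin{theorem}\label{md}
Assume Conditions~\ref{c1} and~\ref{c2}. Let $\rho_n\to0$ and $\sqrt n\rho_n\to\infty$. If $g\not\equiv0$, or if $n\rho_n^2/\log n\to\infty$, then
\begin{equation}
\lim_{n\to\infty}\frac{-\log\epsilon^*(n,C-\rho_n)}{n\rho_n^2}=\frac1{2\Vm}\in(0,\infty]. \label{mdeq}
\end{equation}
If $g\equiv0$ and $\Vm>0$, then \eqref{mdeq} fails for some sequence with $\rho_n\to0$ and $\sqrt n\rho_n\to\infty$.
\end{theorem}

\begin{theorem}\label{awgn}
Let $W_x=\mathcal N(x,1)$, $c(x)=x^2$ and $\Gamma>0$. Let $\U$ be any set of laws on $\mathbb R$, not necessarily of the form \eqref{U}. Let $\U_n$ consist of its members supported on $[-\sqrt n\,\Gamma,\infty)$. Whenever $\U_n$ is nonempty,
\[
\bigg|\epsilon^*\Big(n,C+\frac r{\sqrt n}+\frac{\log n}{2n}\Big)-\inf_{P_U\in\U_n}\E\bigg[\Phi\bigg(\frac{r-C'(\Gamma)U}{\sqrt{V(\Gamma)}}\bigg)\bigg]\bigg|\le\frac K{\sqrt n}.
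\]
Here $C'(\Gamma)=\frac1{2(1+\Gamma)}$ and $V(\Gamma)=\frac{\Gamma(\Gamma+2)}{2(1+\Gamma)^2}$. The constant $K$ depends only on $\Gamma$ and a bound on $|r|$.
\end{theorem}

Theorem~\ref{awgn} is proved in Appendix~\ref{app:awgn}.

\subsection{Discussion}\label{sec:disc}

The next lemma, proved in Appendix~\ref{app:lem}, makes the hypotheses and the dispersions concrete.

\begin{lemma}\label{crit}
\begin{itemize}
\item[(a)] Suppose that a probability density $q$ and a constant $K$ satisfy
\[
\E_{Y\sim W_x}\Big[\Big(\log^+\frac{W(Y|x)}{q(Y)}\Big)^3\Big]\le K(1+c(x))\quad\text{for all }x.
\]
Then the uniform integrability in Condition~\ref{c1} holds.
\item[(b)] Assume Condition~\ref{c1}. Suppose that $\mathcal X$ is a metric space, the sets $\{c\le s\}$ are compact, and $x\mapsto W_x$ is continuous in total variation. Then $C(\Gamma)$ is attained, and $\Vm$ and $\VM$ are the minimum and maximum of $V(P)$ over the laws attaining it.
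\end{itemize}
\end{lemma}

Part (a) applies whenever either alphabet is finite. It also applies when $\mathcal Y$ is $\mathbb R^d$ or $\mathbb Z^d$, $W$ is bounded, and $\E_{W_x}[\log^3(2+|Y|)]\le K(1+c(x))$: take $q(y)\propto(2+|y|)^{-d-1}$. This covers additive noise with bounded density and finite variance under a power cost, the discrete-time Poisson channel under a linear cost, and noncoherent Rayleigh fading under a power cost.

For the AWGN channel the optimal input is unique and Condition~\ref{c2}(a) holds. Theorem~\ref{main} therefore gives \eqref{old} for arbitrary Borel $f_i$.

Condition~\ref{c2}(b) holds, on any channel, for the maximal cost constraint $\E[U^+]\le0$, for $\E[U^2]\le\Gamma_1$ with $\Gamma_1>0$, and for the excess cost constraint $\PP(U>\gamma)\le\delta$. The last one violates the growth assumption of \cite{mw}, where it is reached only through approximating constraints. For $0<\delta<1$ it gives
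\[
g(r)=(1-\delta)\Psi(r-h(\gamma)).
\]
The lower bound is immediate. To approach it, put mass $\delta$ far to the right, mass $1-\delta-\alpha$ at $\gamma$, and a small mass $\alpha$ far enough to the left to meet the mean constraint.

Neither regularity assumption can be dropped. Appendix~\ref{app:ex} gives a channel with active cost and $\sup_P\E[\imath_P^2]<\infty$ for which Theorem~\ref{main} fails. As for Condition~\ref{c2}, take a binary symmetric channel with Hamming cost and rational $\Gamma$, and constrain $U$ to $(-\infty,-1]\cup\{-1/\pi\}$. The formula uses the point $-1/\pi$. No codeword realizes it, because $\tc(\mathbf x)$ is always algebraic.

Theorem~\ref{awgn} yields a third-order expansion. Suppose that the set \eqref{U} is tight, that $g(r^*)=\epsilon\in(0,1)$, and that this infimum is attained. Tightness gives $a>0$ with $g(r^*+t)\ge\epsilon+at$ for $0\le t\le1$. A finitely supported optimizer lies in $\U_n$ for large $n$, and its objective has positive slope at $r^*$. Taking $r=r^*\pm K'/\sqrt n$ with $K'$ large shows that the largest admissible code with error at most $\epsilon$ has log-size
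\[
nC+r^*\sqrt n+\tfrac12\log n+O(1).
\]

At fixed rates the additional constraints have no effect on the exponent, provided that $c$ maps onto $[0,\infty)$. Let $e_n(R,s)$ be the least average error of deterministic codes of rate at least $R$ with all total costs at most $ns$. For small $\delta>0$ and large $n$, Appendix~\ref{app:exp} shows that
\begin{equation}
\frac{\delta^2}{4(\Gamma+\delta)^2}\,e_n(R-\delta,\Gamma+\delta)\le\epsilon^*(n,R)\le(k+2)\,e_{n-1}(R+\delta,\Gamma-\delta). \label{exp}
\end{equation}
Thus the error exponent equals the maximal-cost reliability function wherever the latter exists and is continuous in $(R,\Gamma)$. For the AWGN channel between the critical rate and capacity, this is Shannon's sphere-packing exponent \cite{shannon}.

\section{Preliminaries to the Proof}\label{sec:prelim}

Condition~\ref{c1} is in force in Sections~\ref{sec:prelim}--\ref{sec:ach}. If $p$ and $q$ are probability densities and $Y\sim p$, Markov's inequality gives
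\begin{equation}
\PP\Big(\log\frac{p(Y)}{q(Y)}\le-t\Big)\le e^{-t}. \label{tail}
\end{equation}
In particular, $\PP(\imath_P\le-t)\le e^{-t}$ for every $P$.

The following is a cost-constrained form of Kemperman's theorem \cite{kemp}; see also \cite[Thm.~1]{kv}. Appendix~\ref{app:lem} gives a proof that needs no optimal input.

\begin{lemma}\label{kkt}
There is a probability density $q^*$ such that, for both $\lambda\in\{\lambda_+,\lambda_-\}$,
\begin{equation}
D(W_x\|q^*)\le C+\lambda(c(x)-\Gamma)\quad\text{for all }x. \label{kkt1}
\end{equation}
Consequently, whenever $c(P)<\infty$,
\begin{equation}
D(PW\|q^*)\le C-I(P)+\lambda(c(P)-\Gamma). \label{kkt2}
\end{equation}
\end{lemma}

\begin{lemma}\label{atoms}
Let $P_U\in\U$ and let $\psi$ be bounded and Borel. Some finitely supported law gives $U$, $\psi(U)$ and every $f_i(U)$ the same means as $P_U$. Some law in $\U$ with at most $k+2$ atoms gives $\psi(U)$ a mean no larger than $P_U$ does.
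\end{lemma}
\begin{IEEEproof}
The first claim is Richter's theorem \cite{richter}: the mean of an integrable random vector is a finite convex combination of its values. On the resulting support, minimize $\E[\psi(U)]$ over the weights, subject to normalization and the $k+1$ inequalities in \eqref{U}. An optimal vertex of this linear program has at most $k+2$ nonzero weights.
\end{IEEEproof}

This proves the last assertion of Theorem~\ref{main}. If $\Vm>0$, then $\Psi$ is Lipschitz, and hence so is $g$.

\section{Converse}\label{sec:conv}

Both converses follow from one lemma, which selects a well-behaved codeword from an arbitrary code. Step~1 of its proof is a Chebyshev argument in the manner of Augustin \cite{aug}. For the closeness of a good code's output law to the optimal one, see \cite{pv}.

\begin{lemma}\label{key}
Let $\sqrt n\le b_n=o(n)$, $r,u\in\mathbb R$, $\eta>0$ and $\delta>0$. Suppose that, along a subsequence, there are deterministic codes with at least $\exp(nC+rb_n)$ messages, maximal error probability $\epsilon_n\le1-\delta$, and total cost at most $n\Gamma+ub_n$ for each codeword.

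Then, for large $n$ in the subsequence, there are independent centered pairs $(\xi_t',\xi_t'')$, $1\le t\le n$, with the following properties. Writing $\xi_t=\xi_t'+\xi_t''$ and $v_n=\frac1n\sum_t\E[\xi_t^2]$,
\begin{gather}
|\xi_t'|\le2\sqrt{n/b_n},\qquad\sum_t\E[(\xi_t'')^2]=o(n),\qquad v_n=O(1), \label{lind}\\
\epsilon_n\ge\PP\Big(\sum_t\xi_t\le(r-h(u)-\eta)b_n\Big)-e^{-\eta b_n/2}. \label{keyb}
\end{gather}
We may also require either one of $v_n\ge\Vm-\eta$ and $v_n\le\VM+\eta$.
\end{lemma}

\begin{IEEEproof}
Let $\mathbf x_m$ and $D_m$, $1\le m\le M$, be the codewords and decoding sets. Let $X=x_{m,t}$ with $(m,t)$ uniform, and let $Y$ be the corresponding output. Write $\bar P$ for the law of $X$ and put $\bar q=\bar PW$. All of these depend on $n$. Since $c(\bar P)\le\Gamma+ub_n/n$, Condition~\ref{c1} applies to $\bar P$ for large $n$.

\emph{Step 1: $\bar q$ is close to $q^*$.} Let $d_m$ and $\sigma_m^2$ be the mean and variance of $\sum_t\imath_{\bar P}(x_{m,t},Y_t)$ when $m$ is sent. Their averages over $m$ are $nI(\bar P)$ and $nV(\bar P)$. By Chebyshev's inequality, the sum exceeds $d_m+\sigma_m\sqrt{2/\delta}$ with probability at most $\delta/2$. Hence
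\[
\bar q^{\,n}(D_m)\ge\frac\delta2\exp\big(-d_m-\sigma_m\sqrt{2/\delta}\big).
\]
Summing over $m$ and applying Jensen's inequality,
\[
\log M\le nI(\bar P)+\sqrt{2nV(\bar P)/\delta}+\log(2/\delta).
\]
So $I(\bar P)\ge C-O(b_n/n)$, and the laws $\bar P$ form an optimizing sequence. By \eqref{kkt2}, there is a constant $K$ with
\begin{equation}
D(\bar q\|q^*)\le Kb_n/n. \label{close}
\end{equation}

\emph{Step 2: the auxiliary measure.} Fix $\kappa\in(0,e^{-2}]$ with $\kappa K\le\eta/3$, and define
\[
q:=\max\{q^*,\kappa\bar q\},\qquad\jmath(x,y):=\log\frac{W(y|x)}{q(y)},\qquad L:=\frac{\bar q}{q^*}.
\]
The function $L\log L-L+1$ is nonnegative, and is at least $L$ when $L\ge e^2$. Therefore
\[
\int q-1\le\kappa\int_{L\ge e^2}\bar q\le\kappa D(\bar q\|q^*).
\]
The product measure $q^n$ thus has mass at most $e^{\eta b_n/3}$. Since $q\ge q^*$, inequality \eqref{kkt1} with both values of $\lambda$ gives, for every $m$,
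\begin{equation}
\sum_t\E[\jmath(x_{m,t},Y_t)]\le nC+h(u)b_n. \label{mean}
\end{equation}

Next,
\[
\jmath(X,Y)-\imath_{\bar P}(X,Y)=\log\min\{L(Y),1/\kappa\}.
\]
This is bounded above and has an exponential lower tail by \eqref{tail}. It tends to zero in probability, because $\E|1/L(Y)-1|\le\|\bar q-q^*\|_1\to0$ by \eqref{close} and Pinsker's inequality. It therefore tends to zero in mean square. Hence $\jmath(X,Y)^2$ is uniformly integrable over $n$, and
\begin{equation}
\E[\Var(\jmath|X)]=V(\bar P)+o(1)\in[\Vm-o(1),\VM+o(1)]. \label{var}
\end{equation}

\emph{Step 3: choice of a codeword.} Put $a_n=\sqrt{n/b_n}\to\infty$, $\jmath_t=\jmath(x_{m,t},Y_t)$, and
\[
v(m):=\frac1n\sum_t\Var(\jmath_t),\qquad\ell(m):=\frac1n\sum_t\E\big[\jmath_t^2\mathbf 1\{|\jmath_t|>a_n\}\big].
\]
By uniform integrability, the average of $\ell(m)$ is at most $\omega_n^2$ for some positive $\omega_n\to0$. Call $m$ \emph{good} if
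\[
\ell(m)\le\omega_n\quad\text{and}\quad q^n(D_m)\le ne^{\eta b_n/3}/M.
\]
By Markov's inequality, all but a fraction $\omega_n+1/n$ of the messages are good.

Since $v(m)\le\E[\jmath(X,Y)^2|m]$, the variables $v(m)$, with $m$ uniform, are uniformly integrable over $n$. Their average over good messages therefore lies in the range \eqref{var}. For a large constant $K'$, messages with $v(m)>K'$ contribute at most $\eta/2$ to that average. So some good $m$ has $v(m)\le\VM+\eta$, and some good $m$ has $\Vm-\eta\le v(m)\le K'$.

Fix either message. Let $\xi_t'$ and $\xi_t''$ be the centered versions of $\jmath_t\mathbf 1\{|\jmath_t|\le a_n\}$ and $\jmath_t\mathbf 1\{|\jmath_t|>a_n\}$. Then \eqref{lind} holds with $v_n=v(m)$. For $\tau=nC+(r-\eta)b_n$,
\[
1-\epsilon_n\le\PP\Big(\sum_t\jmath_t>\tau\Big)+e^\tau q^n(D_m)\le\PP\Big(\sum_t\jmath_t>\tau\Big)+ne^{-2\eta b_n/3}.
\]
Together with \eqref{mean}, this gives \eqref{keyb}.
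\end{IEEEproof}

\begin{proposition}\label{conv}
Under Condition~\ref{c1} alone, $\liminf_n\epsilon^*(n,C+r/\sqrt n)\ge g(r')$ for all $r'<r$.
\end{proposition}

\begin{proposition}\label{convmd}
Assume Condition~\ref{c1} and $\Vm>0$, and let $\rho_n$ be as in Theorem~\ref{md}. If $g\not\equiv0$ or $n\rho_n^2/\log n\to\infty$, then the limit superior of the ratio in \eqref{mdeq} is at most $1/(2\Vm)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{conv}}

First consider deterministic codes with at least $\exp(nC+r\sqrt n-O(1))$ messages and $\tc\le u$ on every codeword. We claim that their maximal error probabilities satisfy
\begin{equation}
\liminf_n\epsilon_n\ge\Psi(r''-h(u))\quad\text{for all }r''<r. \label{maxc}
\end{equation}
We may assume that $\epsilon_n$ converges to a limit below $1$. By increasing $r''$ slightly, we may also assume that $z:=r''-h(u)\ne0$.

Apply Lemma~\ref{key} with $b_n=\sqrt n$, a rate parameter between $r''$ and $r$, and small $\eta$. It gives $\epsilon_n\ge\PP(\sum_t\xi_t\le z\sqrt n)-o(1)$. Pass to a subsequence on which $v_n\to v$. By \eqref{lind} and Lindeberg's theorem, this probability tends to $\Phi(z/\sqrt v)$. Require $v\ge\Vm-\eta$ if $z<0$, and $v\le\VM+\eta$ if $z>0$. Letting $\eta\to0$ proves \eqref{maxc}.

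Now fix $r'<r''<r$ and $\delta>0$. Since $h$ is an increasing bijection of $\mathbb R$, there are $u_1<\dots<u_J$ with
\[
\Psi(r''-h(u_1))\ge1-\delta,\qquad\Psi(r'-h(u_J))\le\delta,\qquad h(u_j)-h(u_{j-1})\le r''-r'\quad(j\ge2).
\]
Set $u_0=-\infty$. These choices ensure that
\begin{equation}
\Psi(r'-h(u))\le\Psi(r''-h(u_j))+\delta\quad\text{for }u\in(u_{j-1},u_j]. \label{bin}
\end{equation}

Take any deterministic $(n,C+r/\sqrt n)$ code. Let bin $j$ consist of the messages with $\tc\in(u_{j-1},u_j]$. Suppose that it holds a fraction at least $\delta/J$ of the messages and has average error $e_j$. By Markov's inequality, a fraction at least $\delta$ of its messages have error at most $e_j+\delta$. Applying \eqref{maxc} to this subcode gives
\[
e_j+2\delta\ge\Psi(r''-h(u_j))
\]
for all $n$ beyond a threshold. The threshold does not depend on the code, since \eqref{maxc} holds for every sequence of codes.

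The smaller bins have total mass at most $\delta$, and $\Psi(r'-h(u))\le\delta$ for $u>u_J$. By \eqref{bin}, the average error of the code is therefore at least
\[
\E\big[\Psi\big(r'-h(\tc(\mathbf X))\big)\big]-4\delta.
\]
This bound is linear in the law of $\tc(\mathbf X)$, so it extends to randomized codes by averaging. For admissible codes it is at least $g(r')-4\delta$. \hfill$\blacksquare$

\subsection{Proof of Proposition~\ref{convmd}}

Put $b_n=n\rho_n$. We first find a constant $A$ and numbers $\theta_n$ with $\log(1/\theta_n)=o(b_n^2/n)$ such that every admissible code has
\[
\PP(\tc(\mathbf X)\le A)\ge2\theta_n.
\]
If $g(r_0)>0$, the inequality $g(r_0)\le\PP(U\le A)+\Psi(r_0-h(A))$ allows a constant $\theta_n$ when $A$ is large. If $n\rho_n^2/\log n\to\infty$, the constraints $\E[\tc]\le0$ and $\tc\ge-\sqrt n\,\Gamma$ allow $A=1$ and $2\theta_n=1/(1+\sqrt n\,\Gamma)$.

With probability at least $\theta_n$ over the choice of code, a fraction at least $\theta_n$ of the messages have $\tc\le A$. The better half of these messages has maximal error at most twice their average error. Up to a factor $\theta_n^2/2$, it thus suffices to bound from below the maximal error $\epsilon_n$ of deterministic codes with at least $\theta_nM/2$ messages and $\tc\le A$. We may assume that $\epsilon_n\le1/2$.

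For $0<\eta<\Vm$, apply Lemma~\ref{key} with $r=-1-\eta$, $u=\eta$ and $v_n\ge\Vm-\eta$. It gives
\[
\epsilon_n\ge\PP(F)-e^{-\eta b_n/2},\qquad F:=\Big\{\sum_t\xi_t\le-\beta b_n\Big\},\qquad\beta:=1+2\eta+h(\eta).
\]
We bound $\PP(F)$ by a change of measure, a method used for DMCs in \cite{aw}. Let $s=(\beta+\eta)b_n/(nv_n)$. By \eqref{lind}, $s\xi_t'\to0$ uniformly, so $d\widetilde\PP=\prod_t(1-s\xi_t')\,d\PP$ is a product probability measure for large $n$.

By \eqref{lind} and the Cauchy--Schwarz inequality, $\sum_t\E[\xi_t\xi_t']$ and $\sum_t\E[(\xi_t')^2]$ both equal $nv_n+o(n)$. Under $\widetilde\PP$, the sum $\sum_t\xi_t$ therefore has mean $-(\beta+\eta+o(1))b_n$ and variance at most $2nv_n=o(b_n^2)$. Thus $\widetilde\PP(F)\to1$. Also,
\[
D(\widetilde\PP\|\PP)=(1+o(1))\frac{s^2nv_n}2\le(1+o(1))\frac{(\beta+\eta)^2b_n^2}{2n(\Vm-\eta)}.
\]
Data processing gives $\widetilde\PP(F)\log(1/\PP(F))\le D(\widetilde\PP\|\PP)+\log2$. Since $b_n^2/n=o(b_n)$, the term $e^{-\eta b_n/2}$ is negligible compared with $\PP(F)$. Letting $\eta\to0$ completes the proof. \hfill$\blacksquare$

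\section{Achievability}\label{sec:ach}

Like the scheme of \cite{mw}, ours mixes finitely many cost levels. In place of spheres, we use product laws conditioned on the cost, following Gallager \cite[Sec.~7.3]{gal}; see also \cite{smg}. A block of $O(\sqrt n)$ letters moves the cost to the required level. Below, $G$ is standard normal.

\begin{lemma}\label{shell}
Fix $u\in\mathbb R$, $v\in\{\Vm,\VM\}$ and $\eta>0$. There are product laws $\Pi_n$ on $\mathcal X^n$ and sets $A_n\subset\{|\tc-u|\le\eta\}$ with $\liminf\Pi_n(A_n)>0$ such that the information density $\imath_n$ of $\Pi_n\circ W^n$ satisfies
\begin{equation}
\limsup_n\PP(\imath_n\le nC+z\sqrt n\mid A_n)\le\PP(\sqrt v\,G\le z-h(u)+\eta)\quad\text{for all }z. \label{sh1}
\end{equation}
Given $b_n=o(n)$ with $b_n/\sqrt n\to\infty$, the sets can be chosen so that also
\begin{equation}
\limsup_n\frac n{b_n^2}\log\PP(\imath_n\le nC-b_n\mid A_n)\le-\frac1{2(v+\eta)}. \label{sh2}
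\end{equation}
\end{lemma}

\begin{IEEEproof}
Write $\lambda=\lambda_+$. By thinning an optimizing sequence, choose laws $P_n$ such that, with $d_n(x):=D(W_x\|P_nW)$,
\[
c(P_n)\le\Gamma+n^{-2},\qquad|I(P_n)-C|\le n^{-2},\qquad V(P_n)\to v,\qquad\Var(d_n(X))\to\sigma^2
\]
for some $\sigma\ge0$. Since $d_n(X)=\E[\imath_{P_n}|X]$, the variables $d_n(X)^2$ are uniformly integrable.

Under $P_n$ the cost is almost an affine function of $d_n$. Indeed,
\[
\zeta_n(x):=C+\lambda(c(x)-\Gamma)-d_n(x)=\big[C+\lambda(c(x)-\Gamma)-D(W_x\|q^*)\big]+\E_{W_x}\Big[\log\frac{P_nW}{q^*}\Big].
\]
By Lemma~\ref{kkt}, the first bracket is nonnegative with mean $O(n^{-2})$, and $D_n:=D(P_nW\|q^*)=O(n^{-2})$. The last term has mean absolute value at most $D_n+\|P_nW-q^*\|_1\le D_n+\sqrt{2D_n}$. Hence $\E|\zeta_n(X)|=O(1/n)$.

Next choose a constant $T$ and a fixed law $P'$ with
\[
|T(c(P')-\Gamma)-u|\le\eta/4,\qquad T(I(P')-C)\ge h(u)-\eta/4.
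\]
To do so, take $T$ large and $P'$ nearly optimal for $C(\Gamma+u/T)$. The second inequality holds because $T(C(\Gamma+u/T)-C)\to h(u)$. The first holds because $C(\cdot)$ is strictly increasing near $\Gamma$, which forces $c(P')$ to be close to $\Gamma+u/T$.

Let $m=\lfloor T\sqrt n\rfloor$ and $\Pi_n=P_n^{\,n-m}\times(P')^m$. Put
\[
S_1=\frac1{\sqrt n}\sum_{t\le n-m}(d_n(X_t)-C),\qquad S_2=\frac1{\sqrt n}\sum_{t\le n-m}\big(\imath_{P_n}(X_t,Y_t)-d_n(X_t)\big).
\]
The two kinds of summand are uncorrelated and have uniformly integrable squares. By Lindeberg's theorem, $(S_1,S_2)$ converges in law to a pair of independent centered normal variables with variances $\sigma^2$ and $v$. The bound on $\zeta_n$, and the law of large numbers on the last $m$ letters, give
\begin{align*}
\tc(\mathbf X)&=S_1/\lambda+T(c(P')-\Gamma)+o_{\PP}(1),\\
(\imath_n-nC)/\sqrt n&=S_1+S_2+T(I(P')-C)+o_{\PP}(1).
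\end{align*}
Let $B_n=\{|S_1|\le\frac\eta4\min(1,\lambda)\}$ and $A_n=B_n\cap\{|\tc-u|\le\eta\}$. Then $\Pi_n(B_n)$ has a positive limit and $\Pi_n(B_n\setminus A_n)\to0$. Conditionally on $A_n$, the variable $S_2$ converges in law to $\sqrt v\,G$. This proves \eqref{sh1}.

For \eqref{sh2}, let $d^a=\min\{d_n,a\}$, and let $w$ be the centered version of $\imath_{P_n}(X,Y)-d^a(X)$. Its variance is $V(P_n)+\Var((d_n(X)-a)^+)$. For a large constant $a$, this is eventually at most $v+\eta/2$. By \eqref{tail}, $\PP(w\le-t-a-C-1)\le e^{-t}$. The inequality
\[
e^{-sw}\le1-sw+\tfrac12s^2w^2+\tfrac16s^3(w^-)^3e^{sw^-}
\]
then gives $\log\E[e^{-sw}]\le s^2(v+\eta)/2$ for all small $s>0$ and all large $n$.

Choose $t_n=o(b_n)$ with $t_n/(\sqrt n+b_n^2/n)\to\infty$. Remove from $A_n$ the inputs with
\[
\sum_{t\le n-m}\big(d^a(X_t)-\E[d^a]\big)<-t_n.
\]
They have vanishing probability by Chebyshev's inequality. By \eqref{tail}, the last $m$ letters contribute less than $-t_n$ to $\imath_n$ with probability at most $e^{-t_n}$. Since $(n-m)I(P_n)=nC-O(\sqrt n)$,
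\[
\PP(\imath_n\le nC-b_n,\ A_n)\le e^{-t_n}+\PP\Big(\sum_{t\le n-m}w_t\le-(1-o(1))b_n\Big),
\]
where the $w_t$ are independent copies of $w$. Chernoff's bound with $s=b_n/(n(v+\eta))$ gives \eqref{sh2}.
\end{IEEEproof}

\begin{proposition}\label{ach}
Under Conditions~\ref{c1} and~\ref{c2}, $\limsup_n\epsilon^*(n,C+r/\sqrt n)\le g(r')$ for all $r'>r$. For every $\rho_n\to0$ with $\sqrt n\rho_n\to\infty$, the limit inferior of the ratio in \eqref{mdeq} is at least $1/(2\Vm)$.
\end{proposition}

\subsection{Proof of Proposition~\ref{ach}}

By Lemma~\ref{atoms}, it suffices to start from a law $\sum_{j=1}^Jp_j\delta_{u_j}\in\U$ that nearly attains $g(r')$. Under Condition~\ref{c2}(b), mix it with a small multiple of a finitely supported law that meets the non-monotone constraints strictly. Such a law exists by Lemma~\ref{atoms}, and the mixing changes the objective by an arbitrarily small amount. In that case we may therefore assume that those constraints are strict.

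Choose $v_j\in\{\Vm,\VM\}$ attaining the minimum in $\Psi(r'-h(u_j))$, and fix a small $\eta>0$.

\textbf{Scheme.} Apply Lemma~\ref{shell} for each $j$, with dispersion $v_j$, a target $u_j'=u_j+O(\eta)$ and a blocklength $n'=n-O(\eta\sqrt n)$, both specified below. This gives $\Pi^{(j)}$, $A^{(j)}$ and $\imath^{(j)}$. Draw independent codewords $\mathbf x_{m,j}\sim\Pi^{(j)}(\cdot|A^{(j)})$ for $1\le m\le M$ and $1\le j\le J$.

To send $m$, the encoder privately selects $j$ with probability $p_j$ and transmits $\mathbf x_{m,j}$. The decoder looks for a unique pair $(m,j)$ with $\imath^{(j)}(\mathbf x_{m,j},\mathbf y)>\log M+\gamma$, and outputs its $m$.

For fixed $\mathbf y$, an independent codeword of class $j$ passes this test with probability at most $e^{-\gamma}/(M\,\Pi^{(j)}(A^{(j)}))$, by Markov's inequality. Some fixed codebook therefore has error probability at most
\begin{equation}
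\sum_jp_j\,\PP\big(\imath^{(j)}\le\log M+\gamma\mid A^{(j)}\big)+O(e^{-\gamma}). \label{rc}
\end{equation}

\textbf{Admissibility.} Under Condition~\ref{c2}(b), take $n'=n$ and $u_j'=u_j-\eta$. Codewords of class $j$ then have $\tc\in[u_j-2\eta,u_j]$. The mean constraint and the nondecreasing constraints are preserved. The others hold for small $\eta$, by strictness and upper semicontinuity.

Under Condition~\ref{c2}(a), let the range of $c$ contain $[c_0-2/K,c_0+2/K]$, where $K>0$. Take
\[
\ell=\lceil K\eta\sqrt n\rceil,\qquad n'=n-\ell,\qquad u_j'=u_j-K\eta(c_0-\Gamma).
\]
The total cost of a class-$j$ codeword falls short of $n\Gamma+u_j\sqrt n$ by $\ell c_0+\Delta$, where $|\Delta|\le\eta\sqrt n+O(1)$. For large $n$, there is a letter of cost $c_0+\Delta/\ell$. Append $\ell$ copies of it, which the decoder ignores. The law of $\tc(\mathbf X)$ is now exactly $\sum_jp_j\delta_{u_j}$.

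\textbf{Analysis.} At rate $C+r/\sqrt n$, take $\gamma=\eta\sqrt n$. Then $\log M+\gamma\le n'C+(r+O(\eta))\sqrt{n'}$. By \eqref{sh1}, the limit superior of \eqref{rc} is at most
\[
\sum_jp_j\,\PP\big(\sqrt{v_j}\,G\le r-h(u_j)+O(\eta)\big)\le\sum_jp_j\Psi(r'-h(u_j))
\]
once $\eta$ is small. This proves the first claim.

At rate $C-\rho_n$, use the same scheme with all $v_j=\Vm$ and $\gamma=\eta n\rho_n$. Eventually $\log M+\gamma\le n'C-(1-2\eta)n\rho_n$. By \eqref{sh2}, the bound \eqref{rc} is at most
\[
\exp\bigg(-(1-o(1))\frac{(1-2\eta)^2n\rho_n^2}{2(\Vm+\eta)}\bigg)+O(e^{-\eta n\rho_n}).
\]
The second term is negligible because $\rho_n\to0$. Letting $\eta\to0$ proves the second claim. \hfill$\blacksquare$

Propositions~\ref{conv}--\ref{ach} prove Theorem~\ref{main} and \eqref{mdeq}. For the last assertion of Theorem~\ref{md}, suppose that $g\equiv0$, so that $\epsilon^*(n,C)\to0$. Keeping a uniformly random subset of the messages preserves admissibility and does not increase the error. Hence $\epsilon^*(n,C-\rho_n)\le\epsilon^*(n,C)$. If $n\rho_n^2$ tends to infinity more slowly than $-\log\epsilon^*(n,C)$, the ratio in \eqref{mdeq} diverges.

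\section{Concluding Remarks}\label{sec:end}

The multifaceted formula of \cite{mw} is not special to Gaussian noise. In general the channel enters only through $C$, the slopes $\lambda_\pm$, and the dispersions $\Vm$ and $\VM$.

Some cases remain open. We have not treated an inactive cost. When $\Vm=0$, Theorem~\ref{main} gives only bounds at the possible discontinuities of $g$. We obtain a convergence rate only for the AWGN channel. Finally, Appendix~\ref{app:ex} shows that the Gaussian formula can fail without uniform integrability, and we do not determine what replaces it.

\appendices

\section{Proofs of Lemmas~\ref{crit} and~\ref{kkt}}\label{app:lem}

\emph{Lemma~\ref{crit}(a).} We have
\begin{equation}
|\imath_P|\le\log^+\frac{W(Y|X)}{q(Y)}+\log^+\frac{q(Y)}{PW(Y)}+\imath_P^-. \label{split}
\end{equation}
By \eqref{tail}, each of the last two terms exceeds $t$ with probability at most $e^{-t}$. Hence $\E|\imath_P|^3\le K'(1+c(P))$, which implies the claim.

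\emph{Lemma~\ref{crit}(b).} An optimizing sequence $(P_j)$ is tight, by Markov's inequality. Pass to a subsequence with weak limit $P$. Since $c$ is lower semicontinuous, $c(P)\le\Gamma$.

By Skorokhod's representation, take $X_j\sim P_j$ converging almost surely to $X\sim P$. Then $\E\|W_{X_j}-W_X\|_1\to0$, and so $\|P_jW-PW\|_1\to0$. Given $(X_j,X)$, couple the outputs $Y_j$ and $Y$ maximally. We obtain
\[
\PP(Y_j\ne Y)\to0,\qquad\E\Big|\frac{W(Y|X_j)}{W(Y|X)}-1\Big|\to0,\qquad\E\Big|\frac{P_jW(Y)}{PW(Y)}-1\Big|\to0.
\]
Thus $\imath_{P_j}(X_j,Y_j)-\imath_P(X,Y)\to0$ in probability, and in mean square by Condition~\ref{c1}. Conditioning on $(X_j,X)$ contracts mean square distance, so $I(P_j)\to I(P)$ and $V(P_j)\to V(P)$.

Every limit of $V$ along an optimizing sequence is therefore its value at an optimal law. Conversely, an optimal law gives a constant optimizing sequence.

\emph{Lemma~\ref{kkt}.} Fix an optimizing sequence $(P_j)$ and $\lambda\in\{\lambda_+,\lambda_-\}$. Put $F(P)=I(P)-\lambda(c(P)-\Gamma)$. Concavity of $C(\cdot)$ gives $F\le C$, and hence $F(P_j)\to C$. For laws $P,P'$ of finite cost and $Q=(1-t)PW+tP'W$,
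\[
C\ge F\big((1-t)P+tP'\big)=(1-t)\big[F(P)+D(PW\|Q)\big]+t\big[F(P')+D(P'W\|Q)\big].
\]
Take $t=1/2$, $P=P_i$ and $P'=P_j$. By Pinsker's inequality, $(P_jW)$ is Cauchy in total variation. Its limit $q^*$ does not depend on $\lambda$.

Now take $P=P_j$ and $P'=\delta_x$, and let $j\to\infty$. Lower semicontinuity of divergence gives
\[
D\big(W_x\|(1-t)q^*+tW_x\big)\le C+\lambda(c(x)-\Gamma).
\]
Letting $t\to0$ proves \eqref{kkt1}. Averaging it and using $\E[D(W_X\|q^*)]=I(P)+D(PW\|q^*)$ gives \eqref{kkt2}.

\section{Proof of Theorem~\ref{awgn}}\label{app:awgn}

We may assume that $n$ is large. All constants depend only on $\Gamma$ and a bound on $|r|$. Write $s=\Gamma+u/\sqrt n$ for the power of a codeword, and put $z(u)=r-C'(\Gamma)u$ and $V=V(\Gamma)$.

We use one elementary fact. For bounded $\alpha$ and fixed $\beta\ne0$, the decay of the normal density gives
\begin{equation}
\Phi\Big(\alpha+\beta y+O\Big(\frac{1+y^2}{\sqrt n}\Big)\Big)=\Phi(\alpha+\beta y)+O(n^{-1/2}),\qquad|y|\le n^{1/4}. \label{pert}
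\end{equation}
If a monotone $[0,1]$-valued function equals the right side on this range, it does so on its whole domain.

\emph{Converse.} Let $q=\mathcal N(0,1+\Gamma)$. The Verd\'u--Han bound \cite{vh}, with auxiliary output law $q^n$ as in \cite{hayashi}, states that the error probability is at least
\[
\PP\Big(\log\frac{W^n(\mathbf Y|\mathbf X)}{q^n(\mathbf Y)}\le\log M-\tfrac12\log n\Big)-\frac1{\sqrt n}.
\]
By the Berry--Esseen estimate of \cite[Lemma~5]{mw}, for every input law this probability is at least
\[
\E\big[\Phi\big(z(U)/\sqrt{\nu(S)}\big)\big]-\frac{15^{3/4}}{\sqrt n},\qquad\nu(s):=\frac{\Gamma^2+2s}{2(1+\Gamma)^2},
\]
where $U=\tc(\mathbf X)$ and $S=\|\mathbf X\|^2/n$.

It remains to check that $\Phi(z(u)/\sqrt{\nu(s)})\ge\Phi(z(u)/\sqrt V)-O(n^{-1/2})$ for all $s\ge0$. For $|u|\le n^{1/4}$ this follows from \eqref{pert}. For $u>n^{1/4}$ we have $\Phi(z(u)/\sqrt V)=O(n^{-1/2})$. For $u<-n^{1/4}$ we have $z(u)>0$ and $\nu(s)\le V$.

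\emph{Achievability.} We use Shannon's spherical codes \cite{shannon}, whose decoder need not know the power. For a single power level, the third-order term is due to \cite{ppv,tt3}.

Fix $P_U\in\U_n$ and draw $M$ independent uniform unit vectors. The encoder draws $U\sim P_U$ and sends the vector of the message, scaled to power $S=\Gamma+U/\sqrt n$. This code is admissible for every realization of the vectors. The decoder selects the vector at the smallest angle from $\mathbf Y$.

The cotangent of the angle between $\mathbf Y$ and the transmitted vector is
\[
T=\frac{\sqrt{nS}+G}{\chi},
\]
where $G$ is standard normal, $\chi^2$ is chi-squared with $n-1$ degrees of freedom, and $S,G,\chi$ are independent. The density of $T$ is at most $\E[\chi]\le\sqrt n$. Averaged over the vectors, the error is at most $\E[\min\{1,(M-1)\Omega(T)\}]$. Here $\Omega(t)$ is the normalized area of a cap whose half-angle $\theta$ has cotangent $t$.

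Define $t_0>0$ by $\frac n2\log(1+t_0^2)=nC+r\sqrt n$. Then
\[
t_0=\sqrt\Gamma+\frac{(1+\Gamma)r}{\sqrt{\Gamma n}}+O(1/n),\qquad M-1\le\sqrt n\,(1+t_0^2)^{n/2}.
\]
For $t\in[t_0,t_0+1]$,
\[
\Omega(t)=\frac{\int_0^\theta\sin^{n-2}\phi\,d\phi}{\int_0^\pi\sin^{n-2}\phi\,d\phi}\le K\sqrt n\,\frac{\sin^{n-1}\theta}{(n-1)\cos\theta}\le\frac{K'}{\sqrt n}(1+t^2)^{-n/2}.
\]
So $(M-1)\Omega(t)\le K'e^{-an(t-t_0)}$ on this interval, for some $a>0$. Since $\Omega$ is decreasing and the density of $T$ is at most $\sqrt n$, the error is at most $\PP(T\le t_0)+O(n^{-1/2})$.

By the Berry--Esseen theorem for $\chi^2$ and \eqref{pert}, the law of $\chi-\sqrt n$ is within Kolmogorov distance $O(n^{-1/2})$ of $\mathcal N(0,\frac12)$. Convolution does not increase this distance. Uniformly in $s$, therefore,
\[
\PP(T\le t_0\mid S=s)=\Phi\bigg(\frac{\sqrt n\,(t_0-\sqrt s)}{\sqrt{1+t_0^2/2}}\bigg)+O(n^{-1/2}).
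\]
For $|u|\le n^{1/4}$, the argument of $\Phi$ equals $z(u)/\sqrt V+O((1+u^2)/\sqrt n)$. By \eqref{pert} and monotonicity in $u$, the probability is $\Phi(z(u)/\sqrt V)+O(n^{-1/2})$ for all $s\ge0$. Averaging over $U$ and fixing a good realization of the vectors completes the proof.

\section{A Bounded Second Moment Is Not Enough}\label{app:ex}

For each integer $t\ge2$, put $\beta_t=t/(t+1)$. Let $Z_t$ have a density $\phi_t$ on $[0,1)$ that equals $e^t$ on an interval of length $t^{-2}e^{-t}$, equals $e^{\beta_t}$ on a disjoint interval of length $(1-t^{-2})e^{-\beta_t}$, and vanishes elsewhere. Then
\[
\E[\log\phi_t(Z_t)]=1,\qquad\E[\log^2\phi_t(Z_t)]\le2.
\]
Consider the channel with inputs $(a,t,w)\in\{0,1\}\times\{2,3,\dots\}\times[0,1)$, cost $a$, and output $(a,\,w+Z_t\bmod1)$.

Using \eqref{split} with $q$ uniform shows that $\sup_P\E[\imath_P^2]<\infty$. For $0<\Gamma<\frac12$ we have $C=1+H(\Gamma)$, where $H$ is the binary entropy, so the cost is active. Impose the maximal cost constraint, for which $g=\Psi$.

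At blocklength $n$, take $t=\lceil\sqrt n\rceil$ in every position. Let the $w$'s be independent and uniform, and independently let the $a$'s be uniform among words of weight $\lfloor n\Gamma\rfloor$. The information density is
\[
nH(\Gamma)+O(\log n)+n\beta_t+(t-\beta_t)B,\qquad B\sim\operatorname{Binomial}(n,t^{-2}).
\]
After subtracting $nC$ and dividing by $\sqrt n$, it converges in law to $N-1$, where $N$ is Poisson with mean $1$. Random coding with a threshold decoder gives
\[
\liminf_n\big(1-\epsilon^*(n,C+r/\sqrt n)\big)\ge\PP(N>r+1)=e^{-(1+o(1))r\log r}\qquad(r\to\infty).
\]
For large $r$ this exceeds every Gaussian tail. The lower bound in Theorem~\ref{main} thus fails, whatever finite values are assigned to $\Vm$ and $\VM$.

\section{Proof of \eqref{exp}}\label{app:exp}

We adapt the usual comparison of average and maximal cost constraints. Put $\theta=\delta/(2(\Gamma+\delta))$. By Markov's inequality, an admissible code has total cost at most $n(\Gamma+\delta)$ with probability at least $2\theta$. So, with probability at least $\theta$ over the choice of code, this holds for a fraction at least $\theta$ of the messages. For large $n$, those messages form a code of rate at least $R-\delta$. This gives the lower bound.

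For the upper bound, take $\sum_{j=1}^{k+2}p_j\delta_{u_j}\in\U$ from Lemma~\ref{atoms}. Take a code of length $n-1$, rate at least $R+\delta$ and cost per letter at most $\Gamma-\delta$. Keep its best $(k+2)M$ codewords and split them into $k+2$ classes of size $M$. To each codeword of class $j$, append one letter that brings its total cost to exactly $n\Gamma+u_j\sqrt n$. Select the class with probabilities $p_j$, as in Section~\ref{sec:ach}. The resulting code is admissible, and its error is at most $k+2$ times that of the original code.

\begin{thebibliography}{99}
\bibitem{hayashi} M. Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~11, pp.~4947--4966, 2009.
\bibitem{ppv} Y. Polyanskiy, H. V. Poor, and S. Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, pp.~2307--2359, 2010.
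\bibitem{mw} A. Mahmood and A. B. Wagner, ``Channel coding for Gaussian channels with multifaceted power constraints,'' arXiv:2511.14849.
\bibitem{mv} A. Mahmood and A. B. Wagner, ``Channel coding with mean and variance cost constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, no.~3, pp.~1504--1532, 2025.
\bibitem{mvg} A. Mahmood and A. B. Wagner, ``Channel coding for Gaussian channels with mean and variance constraints,'' \emph{IEEE Trans. Inf. Theory}, vol.~71, no.~12, pp.~9285--9301, 2025.
\bibitem{mww} A. Mahmood, A. B. Wagner, and M. M. Wilde, ``Communication over classical--quantum channels under mean and variance cost constraints,'' arXiv:2612.12406.
\bibitem{kv} V. Kostina and S. Verd\'u, ``Channels with cost constraints: Strong converse and dispersion,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, pp.~2415--2429, 2015.
\bibitem{tt} M. Tomamichel and V. Y. F. Tan, ``Second-order asymptotics for the classical capacity of image-additive quantum channels,'' \emph{Commun. Math. Phys.}, vol.~338, pp.~103--137, 2015.
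\bibitem{bhlss} Z. Baghali Khanian, M. Hayashi, D. Leung, F. Salek, and G. Smith, ``Joint source--channel coding over classical--quantum channels: Second-order asymptotics and logarithmic terms,'' arXiv:2612.47863.
\bibitem{shannon} C. E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, no.~3, pp.~611--656, 1959.
\bibitem{kemp} J. H. B. Kemperman, ``On the Shannon capacity of an arbitrary channel,'' \emph{Indag. Math. (Proc.)}, vol.~77, no.~2, pp.~101--115, 1974.
\bibitem{richter} H. Richter, ``Parameterfreie Absch\"atzung und Realisierung von Erwartungswerten,'' \emph{Bl. Dtsch. Ges. Versicherungsmath.}, vol.~3, pp.~147--162, 1957.
\bibitem{aug} U. Augustin, ``Ged\"achtnisfreie Kan\"ale f\"ur diskrete Zeit,'' \emph{Z. Wahrsch. Verw. Gebiete}, vol.~6, pp.~10--61, 1966.
\bibitem{pv} Y. Polyanskiy and S. Verd\'u, ``Empirical distribution of good channel codes with nonvanishing error probability,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, pp.~5--21, 2014.
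\bibitem{aw} Y. Altu\u{g} and A. B. Wagner, ``Moderate deviations in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~8, pp.~4417--4426, 2014.
\bibitem{gal} R. G. Gallager, \emph{Information Theory and Reliable Communication}. New York: Wiley, 1968.
\bibitem{smg} J. Scarlett, A. Martinez, and A. Guill\'en i F\`abregas, ``Mismatched decoding: Error exponents, second-order rates and saddlepoint approximations,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, pp.~2647--2666, 2014.
\bibitem{vh} S. Verd\'u and T. S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, no.~4, pp.~1147--1157, 1994.
\bibitem{tt3} V. Y. F. Tan and M. Tomamichel, ``The third-order term in the normal approximation for the AWGN channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~5, pp.~2430--2438, 2015.
\end{thebibliography}

\end{document}
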